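\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Thm}[subsection]{Theorem}
\newtheorem{Lem}[subsection]{Lemma}
\newtheorem{Prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[subsection]{Definition}

\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\calH{\mathcal{H}}
\newcommand\calM{\mathcal{M}}
\newcommand\Ker{\operatorname{Ker}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\Str{\operatorname{Str}}
\newcommand\RE{\operatorname{Re}}
\newcommand\rk{\operatorname{rk}}
\newcommand\supp{\operatorname{supp}}
\newcommand\rsm{\|\cdot\|^{RS}}
\newcommand\mm{\|\cdot\|^{\calM}}

\begin{document}
\title{A short proof of the Cheeger-M\"uller theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof that the Ray-Singer and Milnor metrics of a unimodular flat bundle
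over a closed odd dimensional manifold coincide. Two ways of gluing four manifolds along a
common boundary are joined by a rotation. Once a finite dimensional space is added to the
de Rham complex, this rotation becomes a conjugation by a bounded operator, and it leaves
the Ray-Singer metric unchanged. The ratio of the two metrics is therefore a cut-and-paste
invariant, and elementary Morse theory shows that it equals one. The proof uses no Witten
deformation, no boundary value problem and no singular limit.
\end{abstract}
\maketitle

\section{Introduction}\label{S:intro}

\subsection{The Cheeger-M\"uller theorem}
Let $M$ be a closed Riemannian manifold of odd dimension $n$, not necessarily orientable.
Let $F$ be a flat bundle over $M$, with a Hermitian metric $g^F$ for which the induced
metric on $\det F$ is flat. The line $\det H(M,F)$ then carries two metrics. The Ray-Singer
metric $\rsm$ is built from the spectrum of the Laplacian. The Milnor metric $\mm$ is built
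from the Thom-Smale complex of a Morse function or, equivalently, from a triangulation.

\begin{Thm}\label{T:main}
The metrics $\rsm$ and $\mm$ on $\det H(M,F)$ are equal.
\end{Thm}

For flat $g^F$ this is the conjecture of Ray and Singer \cite{RS}, settled by Cheeger
\cite{Ch} and M\"uller \cite{Mu1}. The version above is due to M\"uller \cite{Mu2}. Bismut
and Zhang \cite{BZ} obtained a formula for arbitrary $F$ and $n$ by means of the Witten
deformation. Burghelea, Friedlander and Kappeler \cite{BFK1} gave another proof based on
this deformation, which Braverman \cite{Br} shortened. His argument needs the asymptotics
of the torsion of the small eigenvalues, the calculus of operators elliptic with parameter,
and a comparison theorem for the large eigenvalues. A different route goes through a
gluing formula for manifolds with boundary. Such formulas have been proved independently of
Theorem~\ref{T:main} by moving boundary conditions \cite{Vi,Le}, by adiabatic limits
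\cite{PZZ} and by a Witten deformation \cite{Ya}.

Each of these approaches follows the spectrum through a limit in which the geometry, the
operator or the cohomology degenerates. In the proof below nothing degenerates. Its
analytic part consists of two applications of one variation formula, each to a compact
family of isomorphic complexes. We never have to compute the torsion of any manifold, not
even of the circle.

\subsection{The sketch of the proof}
Put
\begin{equation}\label{E:R}
   R(M,F)\ =\ \log\frac{\rsm}{\mm}.
\end{equation}
Suppose that $A_1,A_2,B_1,B_2$ are compact $n$-manifolds with the same boundary $Y$,
carrying flat bundles which agree over $Y$. Let $M_{ij}$ be obtained by joining $A_i$ to
$B_j$ with a cylinder $Y\times[-1,1]$. The main step (Theorem~\ref{T:compare}) is the
equality
\begin{equation}\label{E:cut}
   R(M_{11},F)+R(M_{22},F)\ =\ R(M_{12},F)+R(M_{21},F).
\end{equation}

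The manifold $N=M_{11}\sqcup M_{22}$ contains two copies of the cylinder. Let
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on these copies, and let
$\phi$ be a function on $[-1,1]$ which goes from $0$ to $\pi/2$. The differentials
\[
   d_u\ =\ d+u\,d\phi\wedge J,\qquad 0\le u\le1,
\]
join the de Rham complex of $N$ to that of $N'=M_{12}\sqcup M_{21}$. In general they are not
conjugate, since $N$ and $N'$ may have different Betti numbers. But the only obstruction is
the cohomology of $Y$, and we remove it by a mapping cone, which adds a finite dimensional
space to the complex. The differentials $\delta_u$ of the cones satisfy
\[
   \dot\delta_u\ =\ [X_u,\delta_u],
\]
where $X_u$ is an explicit bounded operator which lives on the cylinders. The variation of
the Ray-Singer metric is then governed by $\lim_{t\to0}\Str(X_ue^{-t\Delta_u})$. This limit
is zero because $\Tr J=0$, and \eqref{E:cut} follows.

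By \eqref{E:cut}, a surgery of index $k$ changes $R$ by a constant $c_k$. Hence
$2R(M,F)=\sum m_kc_k$, where $m_k$ counts the critical points of index $k$ of any Morse
function on $M$. Such an expression can be independent of the Morse function only if it is
a multiple of $\chi(M)$, which is zero.

\subsection{The origin of the ideas}
Following $R$ through surgeries is the strategy of Cheeger \cite{Ch}, and surgery is also
used in \cite{Mu1,Mu2}. The last step is a variant of the classical argument relating
cut-and-paste invariants to the Euler characteristic, cf.\ \cite{KKNO}. The variation
formula of Section~\ref{S:rs} is the computation of Ray and Singer \cite{RS}; see
\cite[\S2]{Le} for an abstract version. Mapping cones were used to compare torsions in
\cite{BFK2}, there for the integration map.

The closest earlier work is that of Vishik \cite{Vi} and Lesch \cite{Le}. They rotate a
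transmission condition on $Y$ until it splits into absolute and relative boundary
conditions, and Lesch makes the domain constant by a gauge transformation. Related devices
for the $\eta$-invariant appear in \cite{Bu,BL}. The equality \eqref{E:cut} can also be
deduced from the gluing formulas mentioned above. What we believe to be new is its direct
proof: we rotate one closed manifold into another, and observe that on the cone this
rotation is a conjugation (Lemma~\ref{L:conj}).

\subsection{The results used in the proof}\label{SS:used}
We rely on the two classical invariance theorems, which are also the starting point of
\cite{Br}. Neither of them compares an analytic torsion with a combinatorial one.
\begin{itemize}
\item[(A)] On a closed odd dimensional manifold, $\rsm$ depends neither on the Riemannian
metric nor on $g^F$; see \cite[Th.~2.1]{RS} and, for arbitrary $g^F$, \cite[Th.~0.1]{BZ}.
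\item[(B)] If the metric on $\det F$ is flat, the Milnor metric of any Thom-Smale complex
equals the Reidemeister metric of any smooth triangulation; see \cite[Th.~9.3]{Mi2} and
\cite[Ch.~I]{BZ}.
\end{itemize}
The rest is textbook material: elliptic theory on closed manifolds, the de Rham theorem,
the linear algebra recalled in Section~\ref{S:milnor}, the extension of a smooth
triangulation from the boundary of a manifold \cite[Th.~10.6]{Mun}, and the elements of
Morse theory \cite{Mi1}.

\section{The Milnor metric}\label{S:milnor}

We work over $\CC$; a real bundle may be complexified without changing either metric.
Isomorphisms of determinant lines are considered up to sign.

\subsection{Determinant lines}
For a finite dimensional graded space $V$ put
$\det V=\bigotimes_q(\Lambda^{\max}V^q)^{(-1)^q}$. If $V$ is a complex, there is a canonical
isomorphism
\begin{equation}\label{E:can}
   \det V\ \simeq\ \det H(V).
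\end{equation}
Let $0\to V'\to V\to V''\to0$ be an exact sequence of complexes with finite dimensional
cohomology. Applying \eqref{E:can} to its long exact sequence we get
\begin{equation}\label{E:les}
   \det H(V)\ \simeq\ \det H(V')\otimes\det H(V'').
\end{equation}
When the complexes themselves are finite dimensional, \eqref{E:can} turns \eqref{E:les} into
the obvious isomorphism $\det V\simeq\det V'\otimes\det V''$, cf.\ \cite[Th.~3.2]{Mi2}.

\subsection{The combinatorial metrics}\label{SS:comb}
By a \emph{unimodular bundle} we mean a flat bundle $F$ together with a flat metric on
$\det F$. Isomorphisms and trivializations are required to respect both structures.

Let $N$ be a smoothly triangulated compact manifold and $S$ a subcomplex. The cochain
complex $C(N,S;F)$ is the sum, over the simplices $\sigma\not\subset S$, of the spaces
$F_\sigma$ of flat sections over $\sigma$. Each line $\det F_\sigma$ has a metric, so
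\eqref{E:can} gives a metric on $\det H(N,S;F)$, the \emph{Reidemeister metric}. By the
last sentence of the previous subsection, the isomorphism
\begin{equation}\label{E:pair}
   \det H(N,F)\ \simeq\ \det H(N,S;F)\otimes\det H(S,F)
\end{equation}
is an isometry for the Reidemeister metrics.

The \emph{Milnor metric} $\mm$ of a closed manifold is defined in the same way from the
Thom-Smale complex, with critical points in place of simplices \cite[Def.~1.9]{BZ}. In view
of (B), we always compute it from a triangulation.

\section{The Ray-Singer metric}\label{S:rs}

\subsection{Perturbations of the de Rham complex}
Let $N$ be a closed Riemannian manifold and $F$ a flat bundle over $N$ with a Hermitian
metric. Consider the orthogonal sum $E=\Omega(N,F)\oplus V$, where $V$ is a finite
dimensional graded Hermitian space. Extend the de Rham differential $d$ by zero on $V$.

We call an operator on $E$ \emph{tame} if it is bounded in the Sobolev norm of every order
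$k=0,1,2,\dots$. A family of tame operators is \emph{smooth} if it is smooth in each of the
corresponding operator norms. A \emph{differential} on $E$ will mean an operator
$\delta=d+b$ of degree $1$ such that $\delta^2=0$ and both $b$ and $b^*$ are tame.

The operator $\delta+\delta^*$ is a tame symmetric perturbation of $d+d^*$. So it is
self-adjoint with discrete spectrum and satisfies the usual elliptic estimates. By the
min-max principle its eigenvalues have the usual rate of growth. Thus Hodge theory holds
for $\Delta=\delta\delta^*+\delta^*\delta$, and $e^{-t\Delta}$ is a smoothing operator of
trace class for $t>0$. We write $P$ for the orthogonal projection onto
$\Ker\Delta\simeq H(E,\delta)$, and $|\cdot|$ for the metric which $\Ker\Delta$ induces on
$\det H(E,\delta)$.

Let $Q$ be multiplication by $q$ on $E^q$, and let $\Str T=\Tr\big((-1)^QT\big)$. For large
$\RE s$ put
\[
   \zeta(s)\ =\ \Str\big(Q\,\Delta^{-s}(1-P)\big).
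\]

\begin{Def}
The differential $\delta$ is \emph{regular} if $\zeta$ continues meromorphically to the
half-plane $\RE s>-1$ and is holomorphic at $0$. In this case its \emph{torsion} and its
\emph{Ray-Singer metric} on $\det H(E,\delta)$ are
\[
   \rho\ =\ \exp\big(-\tfrac12\zeta'(0)\big),\qquad \rsm\ =\ \rho\,|\cdot|.
\]
\end{Def}

The de Rham differential is regular \cite{Se}, and for $V=0$, $\delta=d$ we get the metric
of Theorem~\ref{T:main}. For a finite dimensional complex the same definition gives the
metric transported from $\det V$ by \eqref{E:can}, cf.\ \cite[Prop.~1.5]{BGS}.

\begin{Prop}\label{P:var}
Let $U_u$, $0\le u\le1$, be a smooth family of tame operators of degree $0$ with tame
inverses and with $U_0=1$. Suppose that $\delta_u=U_u\delta_0U_u^{-1}=d+b_u$ are
differentials, with $b_u$ and $b_u^*$ smooth in $u$. Put $X_u=\dot U_uU_u^{-1}$ and assume
that, uniformly in $u$,
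\begin{equation}\label{E:hyp}
   \Str\big(X_ue^{-t\Delta_u}\big)\ =\ O(t)\qquad\text{as }t\to0.
\end{equation}
If one of $\delta_0,\delta_1$ is regular, then so is the other, and $U_1$ induces an isometry
of their Ray-Singer metrics.
\end{Prop}

\begin{proof}
The dimension of $\Ker\Delta_u$ is constant in each degree. Hence $P_u$ is smooth in $u$,
and the non-zero eigenvalues of $\Delta_u$ are bounded away from $0$ uniformly in $u$.

We first vary the torsion. Put $\Theta_u(t)=\Str(Qe^{-t\Delta_u})$. By Duhamel's formula
$\partial_u\Theta=-t\Str(Q\dot\Delta e^{-t\Delta})$, and $\dot\Delta$ is the sum of
$\dot\delta\delta^*+\delta^*\dot\delta$ and its adjoint. We have $Q\delta^*=\delta^*(Q-1)$
and $\dot\delta=X\delta-\delta X$. Since $\Str$ vanishes on supercommutators, and
$\delta,\delta^*$ commute with $\Delta$,
\[
   \Str\big(Q(\dot\delta\delta^*+\delta^*\dot\delta)e^{-t\Delta}\big)
   \ =\ \Str\big(\dot\delta\delta^*e^{-t\Delta}\big)
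   \ =\ \Str\big(X\Delta e^{-t\Delta}\big).
\]
Integration over $u$ gives
\[
   \Theta_1(t)-\Theta_0(t)\ =\ 2t\,w'(t),\qquad\text{where}\quad
   w(t)=\int_0^1\RE\Str\big(X_ue^{-t\Delta_u}\big)\,du.
\]
Therefore, for large $\RE s$,
\[
   \zeta_1(s)-\zeta_0(s)\ =\ \frac2{\Gamma(s)}\int_0^\infty t^s\,w'(t)\,dt.
\]
The function $w'$ decays exponentially at infinity. By \eqref{E:hyp},
\[
   \int_0^1t^sw'(t)\,dt\ =\ w(1)-s\int_0^1t^{s-1}w(t)\,dt
\]
extends holomorphically to $\RE s>-1$. So the whole integral extends to this half-plane,
and its value at $s=0$ is $w(\infty)$. This proves the claim about regularity. As
$1/\Gamma(s)=s+O(s^2)$, it also shows that
\begin{equation}\label{E:rho}
   \log\rho_1-\log\rho_0\ =\ -w(\infty)\ =\ -\int_0^1\RE\Str(X_uP_u)\,du.
\end{equation}

Next we vary the metric $|\cdot|$. For $v\in\Ker\Delta_0$ let $v_u=P_uU_uv$. The
$\delta_0$-closed elements $U_u^{-1}v_u$ all lie in one cohomology class, so their
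derivative in $u$ is $\delta_0$-exact. In other words $\dot v_u-X_uv_u$ is
$\delta_u$-exact, whence $P_u\dot v_u=P_uX_uv_u$. Let $v$ run through a basis of
$\Ker\Delta_0$ and differentiate the Gram determinants. For non-zero
$\sigma\in\det H(E,\delta_0)$ we obtain
\[
   \partial_u\log|U_u\sigma|\ =\ \RE\Str(X_uP_u).
\]
The integral of this expression cancels \eqref{E:rho}.
\end{proof}

\section{The cone of the restriction to a cylinder}\label{S:cone}

\subsection{The construction}\label{SS:cone}
Let $S=Z\times[-1,1]$ be a cylinder embedded in $N$, where $Z$ is a closed manifold and
$\dim S=\dim N$. Denote by $x$ the coordinate on $[-1,1]$, by $p:S\to Z$ the projection,
and by $i_y:Z\to S$ the inclusion at the level $x=y$. Parallel transport identifies $F|_S$
with a pull-back from $Z$. We assume that the metrics on $TN$ and $F$ are products over
$S$.

On a closed manifold, the operator $h=d^*\Delta^{-1}(1-P)$ is tame and satisfies
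\begin{equation}\label{E:hodge}
   dh+hd\ =\ 1-P.
\end{equation}
We indicate the manifold by a subscript.

Let $\calH\subset\Omega(Z,F)$ be the space of harmonic forms. Fix
$\psi\in C_c^\infty(-1,0)$ with $\int\psi=1$, and define $r:\Omega(N,F)\to\calH$ by
\[
   r\omega\ =\ \int\psi(y)\,P_Z\,i_y^*\omega\,dy.
\]
This is an operator of finite rank with smooth kernel, and it depends only on $\omega|_S$.
It annihilates exact forms and multiples of $dx$. On cohomology it induces the restriction
$H(N,F)\to H(S,F)\simeq\calH$. Its \emph{cone} is the complex
\begin{equation}\label{E:cone}
   E^q\ =\ \Omega^q(N,F)\oplus\calH^{q-1},\qquad
   \delta(\omega,\eta)\ =\ (d\omega,\,r\omega).
\end{equation}
Let $\Omega(N,S;F)$ be the complex of forms which vanish on $S$. It computes $H(N,S;F)$,
and $\omega\mapsto(\omega,0)$ makes it a subcomplex of $E$.

\begin{Lem}\label{L:cone}
The inclusion of this subcomplex induces an isomorphism $H(N,S;F)\simeq H(E)$. The
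differential $\delta$ is regular, and \eqref{E:pair} takes the Ray-Singer metric of $N$ to
the product of the Ray-Singer metric of $E$ and the $L^2$-metric on
$\det\calH\simeq\det H(S,F)$.
\end{Lem}

\begin{proof}
Write $\calH[-1]$ for the second summand of $E$, and consider the exact sequence
\begin{equation}\label{E:ses}
   0\to\calH[-1]\to E\to\Omega(N,F)\to0.
\end{equation}
Its connecting map is $r$. If $\tilde\eta$ is an extension of $p^*\eta$ to $N$, where
$\eta\in\calH$, then $\delta(\tilde\eta,0)=(d\tilde\eta,0)+(0,\eta)$. So the inclusion maps
the long exact sequence of the pair $(N,S)$ to that of \eqref{E:ses}, up to signs. By the
five lemma it is an isomorphism of sequences. It remains to show that $\delta$ is regular
and that the isomorphism
\begin{equation}\label{E:mult}
   \det H(E)\ \simeq\ \det H(N,F)\otimes(\det\calH)^{-1}
\end{equation}
given by \eqref{E:ses} is an isometry.

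Put $X(\omega,\eta)=(0,-rh_N\omega)$ and $U_u=1+uX$. Then $X^2=0$, $\dot U_uU_u^{-1}=X$ and
\[
   U_u\delta U_u^{-1}(\omega,\eta)\ =\ (d\omega,\ r\omega-u\,rh_Nd\omega).
\]
Since $X$ has finite rank and smooth kernel,
$\Str(Xe^{-t\Delta_u})=\Str X+O(t)=O(t)$ uniformly in $u$. Thus
Proposition~\ref{P:var} applies. The operator $U_1$ induces the identity on the outer terms
of \eqref{E:ses}, so we may replace $\delta$ by $\delta_1=U_1\delta U_1^{-1}$.

By \eqref{E:hodge} and $rd=0$ we have $\delta_1(\omega,\eta)=(d\omega,rP_N\omega)$. Hence
$(E,\delta_1)$ is the orthogonal sum of two complexes. One is $((\Ker\Delta_N)^\perp,d)$,
which is acyclic and has the same zeta function as $N$. The other is the finite dimensional
complex $\Ker\Delta_N\oplus\calH[-1]$, for which \eqref{E:mult} takes the Ray-Singer metric
to the product of the $L^2$-metrics. Both claims follow.
\end{proof}

\section{The comparison theorem}\label{S:compare}

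By (A) and (B), the number $R(M,F)$ of \eqref{E:R} depends only on the isomorphism class of
the closed odd dimensional manifold $M$ with its unimodular bundle $F$. It is additive
under disjoint unions.

\subsection{Cutting and pasting}
Let $Y$ be a closed manifold of even dimension $n-1$ with a unimodular bundle. Let
$A_1,A_2,B_1,B_2$ be compact $n$-manifolds with unimodular bundles, and let the boundary of
each be identified with $Y$, together with its bundle. Put
\[
   M_{ij}\ =\ A_i\,\cup\,\big(Y\times[-1,1]\big)\,\cup\,B_j,
\]
where $A_i$ is attached at $x=-1$ and $B_j$ at $x=1$. All the bundles are denoted by $F$.

\begin{Thm}\label{T:compare}
$R(M_{11},F)+R(M_{22},F)=R(M_{12},F)+R(M_{21},F)$.
\end{Thm}

Put $N=M_{11}\sqcup M_{22}$, $N'=M_{12}\sqcup M_{21}$ and $Z=Y\sqcup Y$. Both $N$ and $N'$
contain $S=Z\times[-1,1]$; in both, the $i$-th copy of $Y\times[-1,1]$ is the one attached
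to $A_i$. The complement of $S$ consists of the same four pieces in each case, so
\[
   \Omega(N,S;F)\ =\ \Omega(N',S;F).
\]
Choose Riemannian and Hermitian metrics over $Y$. Extend them as products to the cylinders,
and to the four pieces so that they are products near the boundary. Let $E$ and $E'$ be the
cones \eqref{E:cone} for $N$ and $N'$.

\begin{Prop}\label{P:iso}
There is an isomorphism of complexes $E\to E'$ which induces an isometry of the Ray-Singer
metrics, and which acts on $\Omega(N,S;F)$ as multiplication by $-1$ on $B_2$ and as the
identity on the other three pieces.
\end{Prop}

\begin{proof}[Proof of Theorem~\ref{T:compare}]
By \eqref{E:pair}, both $\det H(N,F)$ and $\det H(N',F)$ are identified with the line
\[
   \lambda\ =\ \det H(N,S;F)\otimes\det H(S,F).
\]
The isomorphism of Proposition~\ref{P:iso} acts on the first factor by $\pm1$. So, by
Lemma~\ref{L:cone}, the Ray-Singer metrics of $N$ and $N'$ give the same metric on
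$\lambda$.

Now triangulate $Y$, and extend the triangulation to the cylinder and to the four pieces.
Then $C(N,S;F)=C(N',S;F)$, and integration over simplices identifies the de Rham and the
simplicial exact sequences of the two pairs. By Subsection~\ref{SS:comb}, the Reidemeister
metrics of $N$ and $N'$ also give the same metric on $\lambda$. Hence $R(N,F)=R(N',F)$.
\end{proof}

It remains to prove Proposition~\ref{P:iso}.

\subsection{The rotation}
We have $\Omega(S,F)=\Omega(Y\times[-1,1],F)\otimes\CC^2$. Let
$J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ act on the factor $\CC^2$.
Choose a smooth real function $\phi(x)$ with $\supp\phi'\subset(0,1)$, $\phi(0)=0$ and
$\phi(1)=\pi/2$. For $0\le u\le1$ the operator $\gamma_u=e^{u\phi J}$ is unitary on
$\Omega(S,F)$. It is the identity over $\supp\psi$, so $r\gamma_u=r$.

The operator $d_u=d+u\,d\phi\wedge J$ is defined on all of $\Omega(N,F)$. It equals
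$\gamma_u^{-1}d\gamma_u$ on $S$, and $d$ away from $\supp\phi'$. Thus $d_u^2=0$, and also
$rd_u=0$. We obtain a family of differentials on $E$,
\[
   \delta_u(\omega,\eta)\ =\ (d_u\omega,\,r\omega),\qquad \delta_0=\delta.
\]

For $\omega\in\Omega(N,F)$, let $T\omega$ be the form on $N'$ which equals $\omega$ on
$A_1,A_2,B_1$, equals $-\omega$ on $B_2$, and equals $\gamma_1\omega$ on $S$. It is smooth,
because near $x=1$ we have $\gamma_1(\omega_1,\omega_2)=(-\omega_2,\omega_1)$. Clearly
$Td_1=dT$ and $rT=r$. Hence
\begin{equation}\label{E:T}
   T\oplus1:\ (E,\delta_1)\ \longrightarrow\ E'
\end{equation}
is a unitary isomorphism of complexes.

\subsection{The rotation is a conjugation}
Let $K_y$ be the homotopy of the Poincar\'e lemma on $\Omega(S,F)$,
\[
   (K_y\omega)(x)=\int_y^x(\iota_{\partial_x}\omega)(x')\,dx',\qquad
   dK_y+K_yd=1-p^*i_y^*,
\]
and put $K=\int\psi(y)\,(K_y+p^*h_Zi_y^*)\,dy$. By \eqref{E:hodge},
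\begin{equation}\label{E:K}
   dK+Kd\ =\ 1-p^*r.
\end{equation}
Because of the averaging in $y$, the operator $K$ is bounded in every Sobolev norm on $S$,
including the $L^2$-norm. It acts in the same way on the two copies of the cylinder, that
is, as the identity on the factor $\CC^2$.

Define $L_u:E\to\Omega(S,F)$ and $X_u:E\to E$ by
\begin{equation}\label{E:X}
   L_u(\omega,\eta)=\gamma_u^{-1}\big(K\gamma_u(\omega|_S)+p^*\eta\big),\qquad
   X_u(\omega,\eta)=\big(d\phi\wedge J\,L_u(\omega,\eta),\ 0\big).
\end{equation}
The first component of $X_u$ is supported inside $S$ and is extended by zero. The $X_u$
form a smooth family of tame operators of degree $0$, and they vanish on $\Omega(N,S;F)$.

\begin{Lem}\label{L:conj}
$\dot\delta_u=X_u\delta_u-\delta_uX_u$.
\end{Lem}

\begin{proof}
On $S$ we have $d_u=\gamma_u^{-1}d\gamma_u$. From \eqref{E:K}, $dp^*\eta=0$ and
$r\gamma_u=r$ we get
\[
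   (d_uL_u+L_u\delta_u)(\omega,\eta)
   \ =\ \gamma_u^{-1}\big((dK+Kd)\gamma_u\omega+p^*r\omega\big)\ =\ \omega|_S.
\]
The operator $d\phi\wedge J$ anticommutes with $d_u$, and $r$ annihilates its image.
Therefore
\[
   (X_u\delta_u-\delta_uX_u)(\omega,\eta)
   =\big(d\phi\wedge J\,(L_u\delta_u+d_uL_u)(\omega,\eta),\,0\big)
   =(d\phi\wedge J\omega,\,0),
\]
and this is $\dot\delta_u(\omega,\eta)$.
\end{proof}

\begin{Lem}\label{L:trace}
Let $\Delta_u$ be the Laplacian of $\delta_u$. Then $\Str(X_ue^{-t\Delta_u})=O(t)$ as
$t\to0$, uniformly in $u$.
\end{Lem}

\begin{proof}
Let $\square$ be the Laplacian of the infinite product cylinder $Z\times\RR$. Its heat
kernel is the product of the heat kernel of $Z$ and a Gaussian, so off the diagonal it is
smooth up to $t=0$. Choose $\beta\in C_c^\infty(-1,1)$ equal to $1$ near $\supp\phi'$, and
put
\[
   W(t)\ =\ \beta\,\gamma_u^{-1}e^{-t\square}\gamma_u\,X_u.
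\]
Its values are forms supported inside $S$, so we regard it as an operator on $E$. It
satisfies $W(0)=X_u$.

We have $\Delta_u=\big((d_u+d_u^*)^2\oplus0\big)+C_u$, where $C_u$ collects the terms
containing $r$ or $r^*$. Thus $C_u$ has finite rank and a smooth kernel which depends
smoothly on $u$. Since $\gamma_u$ is unitary, $(d_u+d_u^*)^2=\gamma_u^{-1}\square\gamma_u$
on $S$. Hence
\[
   (\partial_t+\Delta_u)W(t)\ =\
   \gamma_u^{-1}[\square,\beta]\,e^{-t\square}\gamma_uX_u\ +\ C_uW(t).
\]
Both terms on the right are bounded in trace norm, uniformly in $u$ and $0<t\le1$. For the
second this holds because $W(t)$ is uniformly bounded. For the first it holds because the
values of $X_u$ are supported over $\supp\phi'$, which is disjoint from $\supp\beta'$. By
Duhamel's formula,
\[
   W(t)-e^{-t\Delta_u}X_u\ =\ \int_0^te^{-(t-\tau)\Delta_u}\,
   (\partial_\tau+\Delta_u)W(\tau)\,d\tau
\]
is $O(t)$ in trace norm. So it suffices to show that $\Str W(t)=0$.

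Only the block of $W(t)$ which acts from forms on $S$ to forms on $S$ contributes to the
supertrace. By \eqref{E:X} this block is
\[
   \gamma_u^{-1}\,\big(\beta\,e^{-t\square}\,d\phi\wedge K\big)\,J\,\gamma_u.
\]
The operator in parentheses acts as the identity on the factor $\CC^2$, while $J$ acts on
this factor only. The supertrace is therefore a multiple of $\Tr J=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:iso}]
Solve the linear equation $\dot U_u=X_uU_u$, $U_0=1$, in the bounded operators on each
Sobolev space. The solution is a smooth family of tame operators with tame inverses, and it
is the identity on $\Omega(N,S;F)$. By Lemma~\ref{L:conj}, $U_u^{-1}\delta_uU_u$ is constant,
so $\delta_u=U_u\delta_0U_u^{-1}$. The differential $\delta_0$ is regular by
Lemma~\ref{L:cone}. Lemma~\ref{L:trace} and Proposition~\ref{P:var} show that $U_1$ induces
an isometry of the Ray-Singer metrics of $\delta_0$ and $\delta_1$. Its composition with
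\eqref{E:T} is the required isomorphism.
\end{proof}

\section{Proof of the Cheeger-M\"uller theorem}\label{S:proof}

We have to show that $R(M,F)=0$, and we may assume that $M$ is connected. Let $\ell=\rk F$.
For $0\le k\le n$ put
\[
   c_k\ =\ R(S^n,\CC^\ell)-R(S^{k-1}\times S^{n+1-k},\CC^\ell),
\]
where $\CC^\ell$ is the trivial bundle and $S^{-1}=\emptyset$. We shall not need the values
of these constants.

\begin{Lem}\label{L:morse}
Let $f$ be a Morse function on $M$ with distinct critical values, and let $m_k$ be the
number of its critical points of index $k$. Then
\begin{equation}\label{E:morse}
   2R(M,F)\ =\ \sum_{k=0}^nm_kc_k.
\end{equation}
\end{Lem}

\begin{proof}
Pull $F$ back to $M\times\RR$ and consider the proper Morse function $f(y)+x^2$, where
$y\in M$ and $x\in\RR$. Its critical points correspond to those of $f$ and have the same
indices. Its regular level sets $\Sigma_a$ are closed $n$-manifolds. For $a<\min f$ they are
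empty, and for $a>\max f$ they consist of two copies of $(M,F)$. Between critical values,
the gradient flow and parallel transport identify the pairs $(\Sigma_a,F)$ with each other.

Let $\Sigma_-$ and $\Sigma_+$ be the levels just below and just above a critical point of
index $k$. They differ by a surgery \cite[Th.~3.13]{Mi1}:
\[
   \Sigma_-=A\cup_Y\big(S^{k-1}\times D^{n+1-k}\big),\qquad
   \Sigma_+=A\cup_Y\big(D^k\times S^{n-k}\big),
\]
where $Y=S^{k-1}\times S^{n-k}$, and the two copies of $(A,F)$ are identified by the flow.
The other two pieces lie in a ball around the critical point, and so do the flow lines
which join their boundaries. Over this ball $F$ is trivial as a unimodular bundle. Apply
Theorem~\ref{T:compare} with
\[
   A_1=A,\qquad B_1=D^k\times S^{n-k},\qquad A_2=B_2=S^{k-1}\times D^{n+1-k}.
\]
Here $M_{11}=\Sigma_+$ and $M_{12}=\Sigma_-$, while $M_{21}=S^n$ and
$M_{22}=S^{k-1}\times S^{n+1-k}$ carry the trivial bundle. We get
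$R(\Sigma_+,F)-R(\Sigma_-,F)=c_k$. For $k=0$ the manifold $Y$ is empty, and this is just
the additivity of $R$. Summation over the critical points gives \eqref{E:morse}.
\end{proof}

Let $0\le k<n$. Near a regular point, $f$ can be modified so that it acquires exactly two
new critical points, of indices $k$ and $k+1$ \cite[Lemma~8.2]{Mi1}. After a small
perturbation the critical values are again distinct. The left side of \eqref{E:morse} does
not change, so $c_k+c_{k+1}=0$. Thus $c_k=(-1)^kc_0$, and
\[
   2R(M,F)\ =\ c_0\sum_{k=0}^n(-1)^km_k\ =\ c_0\,\chi(M)\ =\ 0,
\]
because $n$ is odd. This proves Theorem~\ref{T:main}. \hfill$\square$

\end{document}
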